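\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks[1]

\begin{document}
\title{The Optimal Dimension-free Gap for Grand Couplings\\ of Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reflection couples two Brownian motions as fast as possible, but no coupling of all starting points at once is this fast for every pair. We determine how much must be lost in high dimension. In every dimension we construct a grand coupling in which the coupling time of each pair is stochastically at most $8$ times the maximal one, and we prove that no smaller constant works in all dimensions. The coupling samples paths backwards in time from a cascade of Poisson processes. The lower bound comes from an isoperimetric inequality for nested partitions of Gaussian space. The same construction gives a dimension-free grand coupling on every manifold of nonnegative Bakry--\'Emery curvature, with a tail constant within $2.4\%$ of the best universal one.
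\end{abstract}

\section{Introduction}

Two stochastic processes can, under general conditions, be coupled so that the probability that they differ after time $s$ is as small as total variation permits, for all $s$ at once \cite{griffeath,pitman,goldstein}. For Brownian motions in $\R^n$ the reflection coupling is such a maximal coupling \cite{lr,hs}. Its coupling time $\hat\Upsilon_{x,y}$ satisfies
\[
\P(\hat\Upsilon_{x,y}>s)=\erf\Big(\frac{\psi}{2\sqrt2}\Big),\qquad \psi:=\frac{|x-y|}{\sqrt s}.
\]
A \emph{grand coupling} is a family $\{X^x\}_{x\in\R^n}$ on one probability space in which $X^x$ has the law $\BM(x)$ of Brownian motion started at $x$. Write $\Upsilon_{x,y}$ for the time from which $X^x$ and $X^y$ coincide, and
\[
\varepsilon_s(x,y):=\P(\Upsilon_{x,y}>s)=\P(X^x_t\ne X^y_t\text{ for some }t\ge s)
\]
for the probability of failure. The coupling has \emph{multiplicative gap} $c$ if $\Upsilon_{x,y}\preceq c\,\hat\Upsilon_{x,y}$ for all $x,y$, where $\preceq$ is stochastic domination. Let $c_n$ be the infimum of the attainable gaps in dimension $n$.

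Li and Anantharam \cite{la} introduced this problem and studied it on the line. There, coalescing Brownian motions \cite{arratia} have gap $2$. They proved that $c_1\ge1.0025$, and built a dyadic coupling that is asymptotically maximal at both small and large times, with a proved gap of $2e^2$ and a numerically observed gap of about $1.5$. They proposed $\R^n$ as a direction for further work, noting that one can couple the coordinates independently. That method has gap at least $n$, as one sees by taking $x-y$ to be a small multiple of $(1,\dots,1)$.

For a single time there is no difficulty with the dimension. Any dominated family of distributions can be coupled so that each pair disagrees with probability at most twice its total variation distance \cite{kt,as,la2}, for instance by the Poisson functional representation \cite{leg}. A sequential version of this representation appears in \cite{la2}. Dimension-free rounding at one scale is also the subject of \cite{korw}. Hummel and Jaffe \cite{hj} treat all times, but their coupling is maximal between one fixed path and each of the others. Our problem concerns all pairs and all times together.

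In this paper we prove that
\begin{equation}\label{eq:main}
c_n\le 8\quad\text{for every }n,\qquad\text{and}\qquad\lim_{n\to\infty}c_n=8 .
\end{equation}
The upper bound is attained by the \emph{cascade grand coupling} of Section \ref{sec:cascade}, which satisfies $\varepsilon_s(x,y)\le\erf(\psi)$ and is asymptotically maximal at small times. It builds each path backwards from time infinity. At each step it makes a Poisson selection that takes a discounted account of all the steps still to come. Without this look-ahead it would be a sequence of Poisson selections as in \cite{la2}. The underlying tree of Poisson processes is Ruelle's probability cascade \cite{ruelle}, and the selection rule is akin to the nested logit model \cite{mcfadden}. What we add is its use as a coupling, an exact formula for the probability that two paths agree, and a choice of discount that turns out to be optimal.

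Section \ref{sec:lower} shows that no grand coupling, Markovian or not, has a smaller gap in all dimensions. The obstruction is at large times, so in high dimension no coupling can share the asymptotically maximal tail of the dyadic coupling. A grand coupling partitions the starting points at each time, and these partitions are nested. We prove an isoperimetric inequality for nested partitions of Gaussian space. For a single partition, the exact minimizers were found by Milman and Neeman \cite{mn}. We do not use their theorem. Our proof combines paired calibrations \cite{lm} with F\"ollmer's drift \cite{follmer,lehec}. Section \ref{sec:curv} applies the cascade to diffusions of nonnegative curvature.

\section{Cascade Grand Coupling of Brownian Motion}\label{sec:cascade}

The construction applies to general processes. Let $Z_1,\dots,Z_J$ be observations with values in Polish spaces, where $Z_{j-1}$ is a function of $Z_j$ and $Z_0$ is constant. Let $Q$ be a reference law, and let $\{P^x\}_x$ be laws under which $Z_j$ has a positive density $\rho^x_j$ with respect to its law under $Q$. Put $\rho_0^x:=1$ and
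\[
L^x_j(Z_j):=\rho^x_j(Z_j)/\rho^x_{j-1}(Z_{j-1}).
\]
Let $Q_j(\cdot\,|z)$ be the conditional law of $Z_j$ given $Z_{j-1}=z$ under $Q$. The corresponding conditional law under $P^x$ is $L^x_j\,Q_j(\cdot\,|z)$.

\begin{defn}[Cascade coupling]\label{def:cascade}
Fix $\theta\in(0,1)$. Grow a marked tree of depth $J$ from a root with mark $Z_0$. The children $w$ of a vertex $v$ of depth $j-1$ and mark $z_v$ are the points $(e_w,z_w)$ of a Poisson process with intensity $\mathrm de\otimes Q_j(\cdot\,|z_v)$, $e>0$. These processes are conditionally independent. Set $R^x_w:=1$ at depth $J$, and define recursively towards the root
\[
V^x_w:=L^x_j(z_w)R^x_w,\qquad U^x_v:=\max_{w\text{ child of }v}\frac{V^x_w}{e_w},\qquad R^x_v:=\frac{(U^x_v)^\theta}{\Gamma(1-\theta)} .
\]
Starting at the root, the index $x$ \emph{selects} the maximizing child at each step. Its output is the mark of the selected vertex of depth $J$.
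\end{defn}

To verify the marginals, we show by induction from the leaves that, given $z_v$:
\begin{itemize}
\item $\P(U^x_v\le t)=e^{-1/t}$, and hence $\E R^x_v=1$;
\item the marks selected by $x$ below $v$ are independent of $U^x_v$, and have the law $P^x(\cdot\,|Z_{j-1}=z_v)$.
\end{itemize}
By a \emph{generic child} of $v$ we mean a mark drawn from $Q_j(\cdot\,|z_v)$ together with its subtree. By induction a generic child has $\E V^x=1$. By the mapping theorem, the numbers $V^x_w/e_w$, paired with the children, form a Poisson process whose intensity is the product of $t^{-2}\mathrm dt$ and the law of a generic child tilted by $V^x$. So the maximum is attained once, has the stated law, and is independent of the maximizing child. The mark of that child has law $L^x_jQ_j$. Its subtree is tilted by a function of $U^x_w$, which by induction does not affect the later selections. This completes the induction.

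Now fix $x,y$. For a generic child of a vertex $v$ of depth $j-1$, put
\[
\ell_j(a,b):=\E\max(aV^x,bV^y),\qquad a,b>0 .
\]
This function may depend on $z_v$. The argument above shows that $\max(aU^x_v,bU^y_v)$ has the law of $\ell_j(a,b)U^x_v$. Therefore
\begin{equation}\label{eq:R}
\E\max(aR^x_v,bR^y_v)=\ell_j(a^{1/\theta},b^{1/\theta})^\theta .
\end{equation}
Set $\pi_1:=1$ and $\pi_j:=1-\theta$ for $j\ge2$, so that $\sum_{j\le i}\pi_j\theta^{i-j}=1$ for every $i$.

\begin{thm}\label{thm:formula}
Let $1\le k<J$. Draw $Z_k$ from $Q$, and let $R^x,R^y$ be the values at a vertex of depth $k$ with mark $Z_k$. Define
\[
A_k:=L^x_kR^x,\quad B_k:=L^y_kR^y,\qquad A_j:=L^x_jA_{j+1}^\theta,\quad B_j:=L^y_jB_{j+1}^\theta\quad(j<k).
\]
The probability that $x$ and $y$ select the same vertex of depth $k$ is
\begin{equation}\label{eq:formula}
q_k=\E\prod_{j=1}^k\ell_j(1/A_j,1/B_j)^{-\pi_j},
\end{equation}
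where $\ell_j$ is taken at the mark $Z_{j-1}$.
\end{thm}

The case of a single Poisson process is known \cite{as,la2}. For later use, note that
\begin{equation}\label{eq:prod}
\prod_{j\le k}A_j^{\pi_j}=\rho^x_kR^x,\qquad \prod_{j\le k}B_j^{\pi_j}=\rho^y_kR^y .
\end{equation}

For Brownian motion, take $Q=\BM(0)$, $P^x=\BM(x)$ and
\begin{equation}\label{eq:grid}
u_0:=0,\qquad u_j:=u_1\theta^{1-j}\quad(1\le j\le J),
\end{equation}
and let $Z_j$ be the path restricted to $[1/u_j,\infty)$. Complete each output to a path on $[0,\infty)$ by an independent Brownian bridge. The \emph{cascade grand coupling} is a subsequential limit of these couplings as
\begin{equation}\label{eq:limit}
\theta\to1,\qquad u_1\to0,\qquad u_J\to\infty .
\end{equation}
The passage to the limit is carried out in Appendix \ref{app:limit}.

\begin{thm}\label{thm:upper}
In every dimension $n$, the cascade grand coupling satisfies the following for all $x\neq y$ and $s>0$, with $\psi=|x-y|/\sqrt s$.
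\begin{enumerate}
\item We have
\[
\varepsilon_s(x,y)\le1-\exp\Big(-\frac{2\psi}{\sqrt\pi}-\frac{3\psi^2}{8}\Big)\le\erf(\psi).
\]
Consequently $\Upsilon_{x,y}\preceq8\,\hat\Upsilon_{x,y}$.
\item If $\psi>1$, then
\[
\varepsilon_s(x,y)\le1-\frac1{3\psi^2}\exp\Big(-\frac{\psi^2}8-2\psi\Big).
\]
Consequently the ratio of the $p$-quantiles of $\Upsilon_{x,y}$ and $\hat\Upsilon_{x,y}$ tends to $1$ as $p\to0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $v$ have depth $j-1$. A child $(e,z)$ with values $V^x,V^y$ is selected by both $x$ and $y$ exactly when no other child $w$ has $e_w<e\max(V^x_w/V^x,V^y_w/V^y)$. This has probability $\exp(-e\,\ell_j(1/V^x,1/V^y))$.

Let $G\ge0$ be homogeneous of degree $p\in[0,1)$ on $(0,\infty)^2$, and let $H\ge0$ be a function of the mark and subtree of a child. By the Mecke formula \cite{lp}, followed by integration over $e$,
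\begin{multline}\label{eq:mecke}
\E\big[\mathbf 1\{x,y\text{ select the same child }w\text{ of }v\}\,G(U^x_v,U^y_v)H(w)\big]\\
=\Gamma(1-p)\,\E\big[G(V^x,V^y)\,\ell_j(1/V^x,1/V^y)^{p-1}H\big],
\end{multline}
where the right side refers to a generic child.

Apply this at the root with $G=1$ and $p=0$, where $H$ indicates that the later selections agree up to depth $k$. The right side then contains a function of $(V^x,V^y)$ that is homogeneous of degree $1$. We may pull out of it the factor $1/\Gamma(1-\theta)$ in the definition of $R$. Given the mark of the child, what remains is a function of the child's pair $(U^x,U^y)$ that is homogeneous of degree $\theta$.

Now apply \eqref{eq:mecke} at this child with $p=\theta$. The two Gamma factors cancel, a factor $\ell_2^{\theta-1}$ appears, and the resulting function is again homogeneous of degree $1$. Continuing to depth $k$ gives \eqref{eq:formula}.
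\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\delta:=|x-y|$. Call $(Y,Y')$ a \emph{$\sigma$-pair} if it is jointly lognormal, $\E Y=\E Y'=1$, and $\log(Y'/Y)$ has variance $\sigma^2$. Tilting by $Y$ shows that the mean of a function of $(Y,Y')$ that is homogeneous of degree $1$ depends only on $\sigma$. In particular, with $\varphi$ the standard normal density,
\[
\Lambda_\sigma(a,b):=\E\max(aY,bY')=\int\max\big(a\varphi(z),b\varphi(z-\sigma)\big)\,\mathrm dz .
\]
This is the H\"usler--Reiss function \cite{hr}. The coordinatewise product of an independent $\sigma$-pair and $\sigma'$-pair is a $\sqrt{\sigma^2+\sigma'^2}$-pair. So $\Lambda_\sigma$ increases with $\sigma$, by Jensen's inequality. Also $\log\Lambda_\sigma(1,1)\le\Lambda_\sigma(1,1)-1\le\sigma/\sqrt{2\pi}$.

Under $Q$ the process $W_u:=uX_{1/u}$ is a Brownian motion, and $\rho^x_j=\exp(x\cdot W_{u_j}-u_j|x|^2/2)$. Hence $(L^x_j,L^y_j)$ is a $\delta\sqrt{u_j-u_{j-1}}$-pair independent of $Z_{j-1}$. It follows that $\ell_j$ is deterministic, and that $(R^x,R^y)$ is independent of $Z_k$. Define
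\begin{equation}\label{eq:sigma}
\sigma_1^2:=(1+\theta)\delta^2u_1,\qquad\sigma_j^2:=\delta^2u_j\quad(j\ge2).
\end{equation}
Then $\sigma_j^2=\delta^2(u_j-u_{j-1})+\theta^2\sigma_{j+1}^2$. Summing geometric series gives
\begin{equation}\label{eq:sums}
\sum_{j\le k}\pi_j\sigma_j\le2\delta\sqrt{u_k}+\sigma_1,\qquad\sum_{j\le k}\pi_j\sigma_j^2\le\delta^2u_k+\sigma_1^2 .
\end{equation}
Given $s$, let $k$ be the first index with $u_k\ge1/s$. Then $\varepsilon_s(x,y)\le1-q_k$ for the finite cascade, and $\delta^2u_k\to\psi^2$ in the limit \eqref{eq:limit}.

\emph{Step 1: bounding $\ell_j$.} We claim that
\begin{equation}\label{eq:PL}
\Lambda_\sigma(a^{1/\theta},b^{1/\theta})^\theta\le\Lambda_{\theta\sigma}(a,b).
\end{equation}
Let $f$ and $h$ be the integrands defining $\Lambda_\sigma(a^{1/\theta},b^{1/\theta})$ and $\Lambda_{\theta\sigma}(a,b)$. Since $\varphi$ is log-concave, $h(\theta z+(1-\theta)z')\ge f(z)^\theta\varphi(z')^{1-\theta}$ for all $z,z'$. The Pr\'ekopa--Leindler inequality gives $\int h\ge(\int f)^\theta$, which is \eqref{eq:PL}.

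We have $\ell_J\le\Lambda_{\sigma_J}$, and by \eqref{eq:R},
\begin{equation}\label{eq:rec}
\ell_j(a,b)=\E\,\ell_{j+1}\big((aL^x_j)^{1/\theta},(bL^y_j)^{1/\theta}\big)^\theta .
\end{equation}
Downward induction with \eqref{eq:PL} now gives
\begin{equation}\label{eq:dom}
\ell_j\le\Lambda_{\sigma_j},\qquad\E\max(aR^x,bR^y)\le\Lambda_{\theta\sigma_{k+1}}(a,b).
\end{equation}
Thus $q_k\ge\E F(R^x,R^y)$, where $F(a,b)$ denotes $\prod_{j\le k}\Lambda_{\sigma_j}(1/A_j,1/B_j)^{-\pi_j}$ evaluated with $(a,b)$ in place of $(R^x,R^y)$.

\emph{Step 2: replacing $(R^x,R^y)$ by a lognormal pair.} Fix $Z_k$ and put $p:=\theta^{k-j}$. Then $A_j$ and $B_j$ are constant multiples of $a^p$ and $b^p$. So
\[
\Lambda_{\sigma_j}(1/A_j,1/B_j)^{-1/p}=\big(\E\min(aT,bT')^{-p}\big)^{-1/p}
\]
for some positive random variables $T,T'$. This function of $(a,b)$ is increasing and homogeneous of degree $1$, and it is concave by the reverse Minkowski inequality. The function $F$ is the geometric mean of these functions with weights $\pi_j\theta^{k-j}$, which sum to $1$. So $F$ has the same three properties.

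Under the law tilted by $R^x$, the ratio $R^y/R^x$ has mean $1$. The second inequality in \eqref{eq:dom} says that it is smaller in the convex order than the corresponding ratio for a $\theta\sigma_{k+1}$-pair. Since $F(a,b)=aF(1,b/a)$ and $F(1,\cdot)$ is concave, replacing $(R^x,R^y)$ by an independent $\theta\sigma_{k+1}$-pair can only decrease $\E F(R^x,R^y)$.

\emph{Step 3: proof of part 1.} Make this replacement, and put $D_j:=\log(B_j/A_j)$. By homogeneity and \eqref{eq:prod},
\begin{equation}\label{eq:sym}
q_k\ge\E\Big[(\rho^x_k\rho^y_kR^xR^y)^{1/2}\prod_{j\le k}\Lambda_{\sigma_j}(e^{D_j/2},e^{-D_j/2})^{-\pi_j}\Big].
\end{equation}
The square root has mean $\exp(-(1+\theta)\delta^2u_k/8)$. Let $\tilde\E$ be the expectation tilted by it. Under $\tilde\E$ the variables $\log(L^y_j/L^x_j)$ and $\log(R^y/R^x)$ are independent centered Gaussians with unchanged variances. Hence $D_j\sim\mathrm N(0,\sigma_j^2)$, and $e^{-\sigma_j^2/8}(e^{D_j/2},e^{-D_j/2})$ is a $\sigma_j$-pair. Therefore
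\[
\tilde\E\log\Lambda_{\sigma_j}(e^{D_j/2},e^{-D_j/2})\le\log\big(e^{\sigma_j^2/8}\Lambda_{\sqrt2\sigma_j}(1,1)\big)\le\frac{\sigma_j^2}8+\frac{\sigma_j}{\sqrt\pi}.
\]
Jensen's inequality and \eqref{eq:sums} yield
\[
-\log q_k\le\frac{2\delta\sqrt{u_k}+\sigma_1}{\sqrt\pi}+\frac{3\delta^2u_k+\sigma_1^2}{8}\longrightarrow\frac{2\psi}{\sqrt\pi}+\frac{3\psi^2}8 .
\]
With Lemma \ref{lem:limit}, this proves the first inequality of part 1. The second is verified in Appendix \ref{app:erf}. Finally, $\erf(\psi)=\P(8\hat\Upsilon_{x,y}>s)$.

\emph{Step 4: proof of part 2.} Return to the true pair $(R^x,R^y)$. Since $F$ is increasing and homogeneous,
\[
q_k\ge\E\min(R^x,R^y)\cdot\E F(1,1).
\]
To bound $\E F(1,1)$, repeat Step 3 with $R^x=R^y=1$. The square root in \eqref{eq:sym} now has mean $e^{-\delta^2u_k/8}$, and $D_j$ is centered Gaussian with variance at most $\sigma_j^2$. Using $\Lambda_\sigma(e^{D/2},e^{-D/2})\le e^{|D|/2}\Lambda_\sigma(1,1)$, we obtain
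\[
-\log\E F(1,1)\le\frac{\delta^2u_k}8+\sqrt{2/\pi}\,\sum_{j\le k}\pi_j\sigma_j ,
\]
and the upper limit of the right side is at most $\psi^2/8+2\psi$.

Next put $\eta:=\psi^{-2}<1$, and choose $m\le J$ with $u_m/u_k\to1+\eta$. Write $p_j:=u_m/u_j$. For $k<j\le m$ we claim that
\[
\ell_j(a,b)\le(a^{p_j}+b^{p_j})^{1/p_j}\exp\Big(\frac{\delta^2}8\sum_{i=j}^{m-1}(p_i-1)(u_i-u_{i-1})\Big).
\]
For $j=m$ this reads $\ell_m(a,b)\le a+b$. For the inductive step, evaluate \eqref{eq:rec} with the $\sigma$-pair $e^{\pm\sigma\xi/2-\sigma^2/8}$, where $\xi\sim\mathrm N(0,1)$ and $\sigma^2=\delta^2(u_j-u_{j-1})$. Each coordinate has $L^p$ norm $e^{(p-1)\sigma^2/8}$, so Jensen's inequality for the power $1/p_j$ gives the claim. Hence
\[
\limsup\log\ell_{k+1}(1,1)\le\frac{\log2}{1+\eta}+\frac{\eta^2\psi^2}8\le\log2-\frac\eta5 .
\]
By \eqref{eq:R}, $\E\min(R^x,R^y)=2-\ell_{k+1}(1,1)^\theta$. Its lower limit is therefore at least $2(1-e^{-\eta/5})\ge\eta/3$. This proves the bound in part 2.

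It follows that $\log\P(\Upsilon_{x,y}\le s)$ and $\log\P(\hat\Upsilon_{x,y}\le s)$ are both asymptotic to $-\psi^2/8$ as $s\to0$. This gives the statement about quantiles.
\end{proof}

\section{Nonexistence of a Dimension-free Gap Below 8}\label{sec:lower}

The slope of $\erf(\psi)$ at $0$ is $2/\sqrt\pi$. We show that even this slope cannot be improved.

\begin{thm}\label{thm:lower}
Suppose that for infinitely many $n$ there is a grand coupling in $\R^n$ with
\[
\varepsilon_s(x,y)\le K\,|x-y|/\sqrt s\qquad\text{for all }x,y\in\R^n,\ s>0 .
\]
Then $K\ge2/\sqrt\pi$.
\end{thm}

\begin{cor}\label{cor:main}
We have $c_n\le8$ for all $n$, and $c_n\to8$. Moreover, if $h_n$ are functions such that some grand coupling in $\R^n$ satisfies $\varepsilon_s(x,y)\le h_n(|x-y|/\sqrt s)$ for all $x,y,s$, then
\[
\liminf_{n\to\infty}\ \limsup_{\psi\to0}\ \frac{h_n(\psi)}{\erf(\psi/(2\sqrt2))}\ge2\sqrt2 .
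\]
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:upper}. A gap $c$ gives $\varepsilon_s(x,y)\le\psi\sqrt{c/(2\pi)}$, so Theorem \ref{thm:lower} gives $\liminf c_n\ge8$. For the last claim, cut the segment from $x$ to $y$ into $i$ equal parts. Then $\varepsilon_s(x,y)\le i\,h_n(\psi/i)$. Let $i\to\infty$ and apply Theorem \ref{thm:lower}.
\end{proof}

The main step is geometric. Let $\gamma$ be the standard Gaussian measure on $\R^n$, and let $\varphi_t$ be the density of $\mathrm N(0,tI)$. For a set $C$ of locally finite perimeter, with reduced boundary $\partial^*C$, put $\Per(C):=\int_{\partial^*C}\varphi_1\,\mathrm d\mathcal H^{n-1}$. For a finite partition $\Pi$, put $\Per(\Pi):=\frac12\sum_{C\in\Pi}\Per(C)$.

\begin{defn}
Fix $0=h_0<h_1<\dots<h_L$, and for $N>1$ put $m_l:=e^{-Nh_l}$. An \emph{$N$-tree} consists of families $\cC_0=\{\R^n\},\cC_1,\dots,\cC_L$ of Borel sets, called \emph{cells}. For $l\geq1$ the cells in $\cC_l$ are disjoint, and each $C\in\cC_l$ lies in a parent $C^-\in\cC_{l-1}$ and satisfies
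\[
m_l\le\gamma(C)\le2m_l,\qquad\Per(C)<\infty .
\]
Let $\Pi_l$ be the partition of $\R^n$ generated by $\cC_0\cup\dots\cup\cC_l$, and put $P_l:=\Per(\Pi_l)$. The \emph{deficit} of the tree is $1-\sum_{C\in\cC_L}\gamma(C)$.
\end{defn}

\begin{thm}[Nested isoperimetry]\label{thm:iso}
Let $a_1\ge\dots\ge a_L>0$ and $s_j:=\big(\sum_{l\ge j}a_l^2(h_l-h_{l-1})\big)^{1/2}$. For any sequence of $N$-trees, in arbitrary dimensions, with $N\to\infty$ and deficit tending to $0$,
\begin{equation}\label{eq:iso}
\liminf\frac1{\sqrt N}\sum_{j=1}^Ls_j(P_j-P_{j-1})\ge\sum_{l=1}^La_l(h_l-h_{l-1}).
\end{equation}
\end{thm}

\begin{proof}
The sum on the left is at least $s_LP_L$, so after passing to a subsequence we may assume $P_L=O(\sqrt N)$. Fix $\tau\in(0,1)$. Implied constants may depend on $\tau$, $L$, $(h_l)$, $(a_l)$ and this bound, but not on the dimension.

Let $W$ be a Brownian motion in $\R^n$ started at $0$, and put $r:=1-N^{-2}$. For adapted $\R^n$-valued processes $b,b'$ on $[0,r]$, write
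\[
g(b):=\int_0^rb\cdot\mathrm dW,\qquad\langle b,b'\rangle:=\int_0^rb\cdot b'\,\mathrm dt,\qquad\bar b:=\int_0^rb\,\mathrm dt,\qquad\cE(b):=e^{g(b)-\|b\|^2/2},
\]
where $\|b\|^2=\langle b,b\rangle$. Then $|\bar b|\le\|b\|$ and $\E\,\cE(b)\le1$.

For a Borel set $C$, let $f_C(y):=\P(W_1\in C\,|\,W_r=y)$ and $p_C:=f_C(W_r)$. For a cell $C$, let $b_C(t)$ be the gradient of $y\mapsto\log\P(W_1\in C\,|\,W_t=y)$ at $y=W_t$. This is the F\"ollmer drift of $C$. By It\^o's formula,
\begin{equation}\label{eq:ito}
p_C=\gamma(C)\,\cE(b_C).
\end{equation}
Since $\log p_C$ is integrable, $\E\|b_C\|^2<\infty$. Call a cell \emph{active} if $p_C>\tau$. The parent of an active cell is active, and each level has at most $1/\tau$ active cells.

\emph{Step 1: inner products of active drifts.} Put $\eta:=N^{-1/4}$ and
\[
\Xi:=\sum_{C'\subseteq C}\sum_\pm\gamma(C')\,\cE(b_{C'}\pm\eta b_C)+\sum_{C',C''\subseteq C}\frac{\gamma(C')\gamma(C'')}{\gamma(C)}\,\cE(b_{C'}+b_{C''}-b_C),
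\]
where $C,C',C''$ range over cells. Then $\E\,\Xi=O(1)$. So $Y:=\log(e+\Xi)$ satisfies $\P(Y>t)=O(e^{-t})$. Put $\varrho:=N^{3/4}+YN^{1/4}$.

By \eqref{eq:ito}, the two kinds of summand in $\Xi$ are
\[
p_{C'}\exp\Big(\pm\eta\big(g(b_C)-\langle b_{C'},b_C\rangle\big)-\tfrac12\eta^2\|b_C\|^2\Big)
\quad\text{and}\quad
\frac{p_{C'}p_{C''}}{p_C}\exp\big(-\langle b_{C'}-b_C,\,b_{C''}-b_C\rangle\big).
\]
Each is at most $e^Y$. From the second kind, for active $C',C''\subseteq C$,
\begin{equation}\label{eq:obtuse}
\langle b_{C'}-b_C,\,b_{C''}-b_C\rangle\ge-O(\varrho).
\end{equation}
From the first kind, for active $C'\subseteq C$ with $C\in\cC_j$,
\begin{equation}\label{eq:first}
|g(b_C)-\langle b_{C'},b_C\rangle|\le O(\varrho)+\tfrac12\eta\|b_C\|^2 .
\end{equation}
Also $g(b_C)-\frac12\|b_C\|^2=Nh_j+O(1)$ by \eqref{eq:ito}. Combining this with the case $C'=C$ of \eqref{eq:first} gives $\|b_C\|^2=2Nh_j+O(\varrho)$. It follows that both $g(b_C)$ and $\langle b_{C'},b_C\rangle$ equal $2Nh_j+O(\varrho)$.

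Put $v_C:=b_C-b_{C^-}$. For any chain of active cells $C_l\in\cC_l$ we conclude that
\begin{equation}\label{eq:orth}
g(v_{C_l})=2N(h_l-h_{l-1})+O(\varrho),\qquad
\langle v_{C_l},v_{C_m}\rangle=2N(h_l-h_{l-1})\mathbf 1\{l=m\}+O(\varrho).
\end{equation}

\emph{Step 2: the calibration, bounded from below.} Define
\[
I:=\sum_{l=1}^La_l\sum_{C\in\cC_l}\E\big[(p_C-\tau)^+g(v_C)\big].
\]
Ledoux's inequality \cite{ledoux} states that standard Gaussian vectors $G,G'$ with correlation $r$ satisfy $\P(G\in C,\,G'\notin C)\le\arccos(r)\Per(C)/\sqrt{2\pi}$. The left side equals $\E[p_C(1-p_C)]$. Hence
\[
\sum_{C\in\cC_l}\E[p_C(1-p_C)]=O(P_l/N)=o(1).
\]
Since $(p-\tau)^+\ge p^2-\tau p$ and the deficit tends to $0$, we get $\sum_{C\in\cC_l}\E(p_C-\tau)^+\ge1-\tau-o(1)$. Now use \eqref{eq:orth}, together with $\sum_{C\in\cC_l}p_C\le1$ and $\E\varrho=O(N^{3/4})$. This gives
\begin{equation}\label{eq:Ilow}
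I\ge2N(1-\tau-o(1))\sum_{l=1}^La_l(h_l-h_{l-1}).
\end{equation}

\emph{Step 3: the calibration, bounded from above.} For a bounded Lipschitz function $F$ and a square integrable adapted process $v$, the Clark--Ocone formula and the It\^o isometry give $\E[F(W_r)g(v)]=\E[\nabla F(W_r)\cdot\bar v]$. Taking $F=(f_C-\tau)^+$ shows that $I=\E\,\Theta$, where
\[
\Theta:=\sum_{l=1}^La_l\sum_{C\in\cC_l\text{ active}}\nabla f_C(W_r)\cdot\bar v_C .
\]
There are $O(1)$ terms, $|\nabla f_C|\le(1-r)^{-1/2}=N$, and $\|v_C\|^2=O(N+\varrho)$. By the exponential tail of $Y$, the event $\{Y>\sqrt N\}$ contributes $o(1)$ to $\E\,\Theta$. From now on we work on its complement, where $\varrho\le2N^{3/4}$.

For an atom $D$ of $\Pi_L$, let $\Psi_D$ be the sum of $a_lv_C$ over all $l\geq1$ and all active $C\in\cC_l$ containing $D$. Then $\Theta=\sum_D\nabla f_D(W_r)\cdot\bar\Psi_D$. By the Gauss--Green formula,
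\[
\nabla f_D(y)=-\int_{\partial^*D}\varphi_{1-r}(z-y)\,\nu_D(z)\,\mathrm d\mathcal H^{n-1}(z),
\]
where $\nu_D$ is the outer normal. Up to a null set, $\partial^*D$ is the disjoint union of the interfaces $\Sigma_{DD'}:=\partial^*D\cap\partial^*D'$ with $D'\ne D$, and $\nu_D=-\nu_{D'}$ on $\Sigma_{DD'}$ \cite[Theorem 4.17]{afp}. Hence
\begin{equation}\label{eq:flux}
\Theta\le\sum_{\{D,D'\}}\|\Psi_D-\Psi_{D'}\|\int_{\Sigma_{DD'}}\varphi_{1-r}(z-W_r)\,\mathrm d\mathcal H^{n-1}(z).
\end{equation}

Suppose that $\Pi_j$ is the first partition separating $D$ from $D'$. Then both lie in one cell $C\in\cC_{j-1}$, and the terms of levels below $j$ cancel. So $\Psi_D-\Psi_{D'}=\Phi-\Phi'$, where $\Phi=\sum_{l=j}^ma_lv_{C_l}$ for a possibly empty chain of active cells $C_j\supseteq\dots\supseteq C_m$ inside $C$, and $\Phi'$ has the same form. By \eqref{eq:orth}, $\|\Phi\|^2$ and $\|\Phi'\|^2$ are at most $2Ns_j^2+O(\varrho)$. Summation by parts gives
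\[
\Phi=\sum_{l=j}^{m-1}(a_l-a_{l+1})(b_{C_l}-b_C)+a_m(b_{C_m}-b_C),
\]
and similarly for $\Phi'$. All the coefficients are nonnegative, so \eqref{eq:obtuse} gives $\langle\Phi,\Phi'\rangle\ge-O(\varrho)$. Therefore
\[
\|\Psi_D-\Psi_{D'}\|\le(2+o(1))\,s_j\sqrt N ,
\]
with a deterministic $o(1)$.

We have $\E\,\varphi_{1-r}(z-W_r)=\varphi_1(z)$, and the interfaces first separated by $\Pi_j$ have total Gaussian area $P_j-P_{j-1}$. Taking expectations in \eqref{eq:flux} thus gives
\[
I\le(2+o(1))\sqrt N\sum_{j=1}^Ls_j(P_j-P_{j-1})+o(1).
\]
Compare this with \eqref{eq:Ilow} and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:limit} we may assume that $X^x(\omega)$ is jointly measurable in $(x,\omega)$. Fix $\theta\in(0,1)$, $\lambda>1$ and $L\ge2$. For $1\le l\le L$ set
\[
N:=\sqrt n,\qquad h_l:=\theta^{-l},\qquad a_l:=\theta^l,\qquad u_l:=2\lambda Nh_l .
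\]
The \emph{level-$l$ label} of $z\in\R^n$ is the restriction of the path $X^{z/\sqrt n}$ to $[1/u_l,\infty)$. For fixed $\omega$, a \emph{level-$l$ class} is the set of all points with a given label. These classes refine as $l$ increases. Let $G,\xi$ be standard Gaussian vectors, independent of each other and of the coupling.

\emph{Step 1: most classes are small.} Call a level-$l$ class \emph{heavy} if its measure exceeds $m_l$, and let $\beta_l(\omega)$ be the total measure of the heavy classes. We show that $\E\beta_l\to0$.

The vector $O:=X^{G/\sqrt n}_{1/u_l}$ is $G/\sqrt n$ plus independent $\mathrm N(0,I/u_l)$ noise. Given $O$, the variable $G\cdot O/|O|$ is Gaussian with variance at most $1$ and mean $|\E[G|O]|$. The square of this mean has the law of $\frac{u_l}{u_l+n}\chi^2_n$. Since $u_l\to\infty$ and $u_l=o(n)$, it follows that $u_l^{-1/2}\,G\cdot O/|O|\to1$ in probability.

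Fix $\lambda'\in(1,\lambda)$ and put $t:=\sqrt{2\lambda'Nh_l}$, so that $\P(G\cdot O/|O|\le t)\to0$. For fixed $\omega$ there are at most $e^{Nh_l}$ heavy classes. On each of them $O$ is constant, so the part where $G\cdot O/|O|>t$ lies in a half-space of measure at most $e^{-t^2/2}$. Hence
\[
\E\beta_l\le\P(G\cdot O/|O|\le t)+e^{-(\lambda'-1)Nh_l}\to0 .
\]

\emph{Step 2: building a tree.} Fix $\omega$. Given $\cC_{l-1}$, remove the heavy level-$l$ classes from each of its cells. As long as the remaining part of a cell has measure at least $m_l$, split off from it a Borel union of level-$l$ classes with measure in $[m_l,2m_l]$. This is possible because the labels lie in a Polish space, which embeds measurably in $[0,1]$, and their distribution function on the remaining part has no jump larger than $m_l$. The sets split off form $\cC_l$. Since $\cC_{l-1}$ has at most $1/m_{l-1}$ cells, the deficit is at most $\sum_l(\beta_l+m_l/m_{l-1})$. This bound tends to $0$ in probability.

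\emph{Step 3: bounding the perimeters.} Put
\[
\kappa_l(\omega):=\liminf_{i\to\infty}\ i\,\P\big(G\text{ and }G+\xi/i\text{ have different level-$l$ labels}\,\big|\,\omega\big).
\]
By Fatou's lemma and the hypothesis, $\E\kappa_l\le K\sqrt{u_l}\,\E|\xi|/\sqrt n\le K\sqrt{u_l}$.

Every atom $C$ of $\Pi_l$ is a union of level-$l$ classes. So $\sum_{C\in\Pi_l}|\mathbf 1_C(z+\xi/i)-\mathbf 1_C(z)|$ is at most twice the indicator that the two labels differ. For fixed $\xi$, the difference quotients converge in distribution to $\partial_\xi\mathbf 1_C$, and total variation is lower semicontinuous. Another application of Fatou's lemma gives
\[
\sum_{C\in\Pi_l}\E_\xi\int\varphi_1\,\mathrm d|\partial_\xi\mathbf 1_C|\le2\kappa_l .
\]
When $\kappa_l<\infty$, each $C$ therefore has locally finite perimeter, and $|\partial_\xi\mathbf 1_C|$ is the measure $|\xi\cdot\nu_C|\,\mathcal H^{n-1}$ on $\partial^*C$. As $\E|\xi\cdot\nu_C|=\sqrt{2/\pi}$, we obtain $P_l\le\sqrt{\pi/2}\,\kappa_l$. In particular, Step 2 almost surely produces an $N$-tree.

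\emph{Step 4: conclusion.} With $s_{L+1}:=0$, we have
\[
\sum_js_j(P_j-P_{j-1})=\sum_j(s_j-s_{j+1})P_j\le\sqrt{\pi/2}\,\sum_j(s_j-s_{j+1})\kappa_j .
\]
By Theorem \ref{thm:iso} and Step 2, with probability tending to $1$ the right side is at least $(1-o(1))\sqrt N\sum_la_l(h_l-h_{l-1})$. It is always nonnegative. Taking expectations and letting $n\to\infty$ gives
\[
K\sqrt{\pi\lambda}\,\sum_{j=1}^Ls_j\big(\sqrt{h_j}-\sqrt{h_{j-1}}\big)\ge\sum_{l=1}^La_l(h_l-h_{l-1}).
\]
For our parameters, $s_1^2\le2\theta$ and $s_j^2\le\theta^j$ for $j\ge2$. Hence
\[
K\sqrt{\pi\lambda}\,\big(\sqrt2+(L-1)(1-\sqrt\theta)\big)\ge(L-1)(1-\theta).
\]
Letting $L\to\infty$ gives $K\sqrt{\pi\lambda}\ge1+\sqrt\theta$. Finally let $\theta\to1$ and $\lambda\to1$.
\end{proof}

\section{Diffusions of Nonnegative Curvature}\label{sec:curv}

Let $M$ be a complete connected Riemannian manifold with distance $d$, and let $\phi$ be a smooth function with $\mathrm{Ric}+\nabla^2\phi\ge\kappa\ge0$. Let $P^x$ be the law of the diffusion with generator $\frac12(\Delta-\nabla\phi\cdot\nabla)$ started at $x$. Examples are Brownian motion under $\mathrm{Ric}\ge0$ and Langevin diffusions in convex potentials. Put $u(t):=\kappa/(e^{\kappa t}-1)$, read as $1/t$ when $\kappa=0$.

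For a single pair, the reflection coupling of Kendall and Cranston \cite{kendall,cranston} gives $\varepsilon_s(x,y)\le d(x,y)\sqrt{u(s)/(2\pi)}$. Up to a universal factor, this holds for all pairs simultaneously.

\begin{thm}\label{thm:curv}
There is a coupling of $\{P^x\}_{x\in M}$ such that for all $x,y\in M$ and $s>0$,
\[
\varepsilon_s(x,y)\le\frac2{\sqrt3}\,d(x,y)\sqrt{u(s)} .
\]
\end{thm}

By Theorem \ref{thm:lower}, the best constant valid for all $M$ lies between $2/\sqrt\pi\approx1.128$ and $2/\sqrt3\approx1.155$.

\begin{proof}
The transition density $p_t$ is positive and continuous. We use Wang's Harnack inequality \cite{wang} in its dual form (see \cite{ac}): for $q>1$,
\begin{equation}\label{eq:wang}
\E^x\Big[\Big(\frac{p_t(y,X_t)}{p_t(x,X_t)}\Big)^q\Big]\le\exp\Big(\frac{q(q-1)}2\,u(t)\,d(x,y)^2\Big).
\end{equation}
Exchanging $x$ and $y$ shows that it also holds for $q<0$.

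Take $u_j$ as in \eqref{eq:grid}, define $t_j$ by $u(t_j)=u_j$, and let $Z_j$ be the path on $[t_j,\infty)$. Run the cascade with $Q=P^o$ for a fixed $o\in M$, so that $\rho^x_j=p_{t_j}(x,X_{t_j})/p_{t_j}(o,X_{t_j})$. Put
\[
\lambda_i:=\log(L^y_i/L^x_i),\qquad S_j:=\sum_{i=j}^J\theta^{i-j}\lambda_i ,
\]
and under $P^x$ let $S'_j$ be a conditionally independent copy of $S_j$ given $Z_{j-1}$.

\emph{Step 1: a general bound.} If $x$ selects the child $w'$ of $w$, then $U^y_w/U^x_w\ge V^y_{w'}/V^x_{w'}$. By induction, a vertex $w$ of depth $j$ satisfies $\log(V^y_w/V^x_w)\ge S_j$, where $S_j$ is computed along the selections of $x$ below $w$. Tilting a generic child by $V^x$ therefore gives
\[
\ell_j(1,b)=b+\E(V^x-bV^y)^+\le b+\E'(1-be^{S'_j})^+,
\]
where $\E'$ averages over $S'_j$.

By \eqref{eq:formula} and \eqref{eq:prod}, $q_k=\E^*\prod_{j\le k}\ell_j(1,A_j/B_j)^{-\pi_j}$, where $\E^*$ is tilted by $\rho^x_kR^x$. Continue $Z_k$ by the selections of $x$. Under $\E^*$ the resulting sequence has law $P^x$, and $B_j/A_j\ge e^{S_j}$. Hence
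\[
\log\ell_j(1,A_j/B_j)\le\log\ell_j(1,e^{-S_j})\le-S_j+\E'(e^{S_j}-e^{S'_j})^+ .
\]
For independent copies $T,T'$ with quantile function $F^{-1}$, the Cauchy--Schwarz inequality gives
\[
\E(T-T')^+=\int_0^1(2p-1)F^{-1}(p)\,\mathrm dp\le\sqrt{\operatorname{Var}(T)/3}.
\]
Apply this given $Z_{j-1}$. By Jensen's inequality,
\begin{equation}\label{eq:gen}
1-q_k\le-\log q_k\le\sum_{j\le k}\pi_j\Big(-\E^xS_j+\frac1{\sqrt3}\,\|e^{S_j}-1\|_{L^2(P^x)}\Big).
\end{equation}

\emph{Step 2: nearby points.} Keep the cascade fixed and let $\delta:=d(x,y)\to0$. All error terms below are uniform in $x,y$. Put $Y_i:=\lambda_1+\dots+\lambda_i=\log(\rho^y_i/\rho^x_i)$. Taking $q=\pm1/\delta$ in \eqref{eq:wang} gives $\E^xe^{|Y_i|/\delta}=O(1)$.

The variables $\mu_i:=e^{Y_i}-e^{Y_{i-1}}$ are martingale differences under $P^x$. By Taylor's formula, both $S_j$ and $e^{S_j}-1$ differ from $\sum_{i\ge j}\theta^{i-j}\mu_i$ by $O(\delta^2)$ in $L^2$. Thus \eqref{eq:gen} becomes
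\[
1-q_k\le\frac1{\sqrt3}\sum_{j\le k}\pi_j\sqrt{v_j}+O(\delta^2),\qquad v_j:=\sum_{i=j}^J\theta^{2(i-j)}\E^x\mu_i^2 .
\]
Taking $q=2$ in \eqref{eq:wang} gives $\sum_{i\le l}\E^x\mu_i^2\le\delta^2u_l+O(\delta^4)$ for each $l$.

Write $\sum_{j\le k}\pi_jv_j/\sqrt{u_j}=\sum_ib_i\,\E^x\mu_i^2$. The coefficients satisfy $b_1=u_1^{-1/2}$ and
\[
b_i=\theta^2b_{i-1}+(1-\theta)u_i^{-1/2}\mathbf 1\{i\le k\}\qquad(i\ge2).
\]
We have $b_2\le b_1$, and the last term is nonincreasing in $i$. So $(b_i)$ is nonincreasing. Summation by parts then lets us replace $\E^x\mu_i^2$ by $\delta^2(u_i-u_{i-1})$. With $\sigma_j$ as in \eqref{eq:sigma}, this gives
\[
\sum_{j\le k}\frac{\pi_jv_j}{\sqrt{u_j}}\le\sum_{j\le k}\frac{\pi_j\sigma_j^2}{\sqrt{u_j}}+O(\delta^4).
\]
Since $2\sqrt{v_j}\le v_j/(\delta\sqrt{u_j})+\delta\sqrt{u_j}$, we obtain
\[
1-q_k\le\frac{2\delta}{\sqrt3}\big(\sqrt{u_k}+\sqrt{u_1}\big)+O(\delta^2).
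\]

\emph{Step 3: conclusion.} Apply this to $i$ equal pieces of a minimizing geodesic, add the bounds, and let $i\to\infty$. This removes the $O(\delta^2)$ term for all $x,y$. Now complete the paths by independent bridges, take the limit \eqref{eq:limit}, and use Lemma \ref{lem:limit}.
\end{proof}

The only loss relative to the Euclidean case is in the Cauchy--Schwarz step, which is not tight for Gaussian variables. This suggests the following.

\begin{conjecture}
In the setting of Theorem \ref{thm:curv}, there is a grand coupling with $\varepsilon_s(x,y)\le\erf\big(d(x,y)\sqrt{u(s)}\big)$ for all $x,y,s$.
\end{conjecture}

\section{Conclusions and Discussion}

Coupling all Brownian motions at once slows each pair by a factor of at most $8$, whatever the dimension, and this constant is sharp. Under the time inversion used in \cite{hj}, the same statement concerns Brownian motions from the origin with all possible drifts. They can be coupled so that every pair stays together stochastically at least $1/8$ as long as under its maximal coupling, and $1/8$ is the best dimension-free constant.

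We have not determined $c_n$ for any fixed $n$, nor the rate at which it approaches $8$. In particular, our results do not address the one-dimensional optimality conjecture of \cite{la}. The cascade is built backwards in time, and we do not know whether a co-adapted grand coupling can have a dimension-free gap.

\appendix

\section{Limits and Extensions of Couplings}\label{app:limit}

Let $\{P^x\}_{x\in M}$ be as in Section \ref{sec:curv}, which includes Brownian motion in $\R^n$. Let $S\subseteq M$ be countable and dense.

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item Every sequence of couplings of $\{P^x\}_{x\in S}$ has a weakly convergent subsequence. For the limit, $\varepsilon_s(x,y)$ is at most the upper limit of its values along the sequence.
\item Suppose that a coupling of $\{P^x\}_{x\in S}$ satisfies $\varepsilon_s(x,y)\le K_s\,d(x,y)$, with $K_s<\infty$ for every $s>0$. Then it extends to a coupling of $\{P^x\}_{x\in M}$ that is jointly measurable in $(x,\omega)$, and for which $\varepsilon_s$ is continuous on $M\times M$.
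\end{enumerate}
\end{lem}

In particular, a bound on $\varepsilon_s(x,y)$ that is continuous in $d(x,y)$ passes from $S$ to $M$.

\begin{proof}
For part 1, the marginals are fixed, so the sequence is tight on the countable product of path spaces with the locally uniform topology. The event that two paths agree on $[s,\infty)$ is closed, so the portmanteau theorem applies.

For part 2, choose Borel maps $x\mapsto x_i\in S$ with $d(x,x_i)\le2^{-i}$, and with $x_i=x$ on $S$. Fix $x$. By the Borel--Cantelli lemma, almost surely, for every $s>0$ the restriction of $X^{x_i}$ to $[s,\infty)$ is eventually independent of $i$. Let $X^x$ be the limiting path on $(0,\infty)$.

The restriction of $P^{x_i}$ to $[s,\infty)$ converges to that of $P^x$ in total variation, by Scheff\'e's lemma. So $X^x$ has the law $P^x$ on $(0,\infty)$, and it extends continuously by $X^x_0=x$ almost surely. On the exceptional event, let $X^x$ be the constant path at $x$. This definition is jointly measurable. Finally, $\varepsilon_s$ satisfies the triangle inequality and $\varepsilon_s(x,x_i)\to0$. Hence $\varepsilon_s(x,y)\le K_s\,d(x,y)$ on all of $M$, and $\varepsilon_s$ is continuous.
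\end{proof}

\section{Proof of the Last Inequality in Theorem \ref{thm:upper}.1}\label{app:erf}

Let $f(\psi):=\exp(-2\psi/\sqrt\pi-3\psi^2/8)-1+\erf(\psi)$. Then $f(0)=0$, $f(\psi)\to0$ as $\psi\to\infty$, and
\[
f'(\psi)=\frac2{\sqrt\pi}e^{-\psi^2}\big(1-e^{h(\psi)}\big),\qquad h(\psi):=\log\Big(1+\frac{3\sqrt\pi}8\psi\Big)+\frac58\psi^2-\frac{2\psi}{\sqrt\pi}.
\]
We have $h(0)=0$, $h'(0)=3\sqrt\pi/8-2/\sqrt\pi<0$, and $h''\ge5/4-9\pi/64>0$ on $[0,\infty)$. So $h$ is first negative and then positive. Thus $f$ first increases and then decreases to $0$, and $f\ge0$.

\end{document}
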